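\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rd}{{\mathbb{R}^3}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ta}{\tilde a}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Kac particle system by duality]
{A short proof of the rate of convergence of the Kac particle system for hard potentials}
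\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Liu, Xu and Zhang: for hard potentials and hard spheres, and
for initial data with an exponential moment, the empirical measure of Kac's particle system converges
to the solution of the spatially homogeneous Boltzmann equation at rate $N^{-1/3+o(1)}$ in expected
squared Wasserstein distance. Their double coupling of processes is replaced by one differential
inequality, obtained from Kantorovich duality, for the transport cost between $k$ of the particles and
$k$ independent samples of the solution.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Boltzmann equation}
The velocity distribution $f_t$ of a spatially homogeneous dilute gas in $\rd$ evolves according to
\begin{equation}\label{be}
\partial_t f_t(v)=\int_\rd dv_*\int_{\Sp^2}d\sigma\,B(|v-v_*|,\theta)
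\big[f_t(v')f_t(v'_*)-f_t(v)f_t(v_*)\big].
\end{equation}
Here
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,
\]
the \emph{deviation angle} $\theta$ is the angle between $v-v_*$ and $\sigma$, and $B\ge0$ is the
\emph{collision kernel}. Each collision preserves $v+v_*$ and $|v|^2+|v_*|^2$. Background on the
equation can be found in \cite{Vrev}.

\subsection{Assumptions}
Throughout the paper, for some $\gamma\in(0,1]$ and some measurable function $\beta$,
\begin{equation}\label{cs}
B(|v-v_*|,\theta)\sin\theta=|v-v_*|^\gamma\beta(\theta)\ind_{\{0<\theta<\pi/2\}}.
\end{equation}
On $(0,\pi/2)$ we require either
\begin{equation}\label{hs}
\beta(\theta)=1,
\end{equation}
or, for some $\nu\in(0,1)$ and $0<c_0<c_1$,
\begin{equation}\label{hp}
c_0\theta^{-1-\nu}\le\beta(\theta)\le c_1\theta^{-1-\nu}.
\end{equation}
As in \cite{FM,LXZ}, \emph{hard spheres} means \eqref{hs} with $\gamma=1$, and \emph{hard potentials}
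means \eqref{hp} with $\gamma<1$. In both cases $\int_0^{\pi/2}\theta\beta(\theta)d\theta<\infty$.
One further condition enters only through Theorem \ref{wp} below:
\begin{equation}\label{c4}
\beta(\theta)=b(\cos\theta),\quad\text{where $b$ is convex, non-decreasing and $C^1$ on $[0,1)$.}
\end{equation}

\subsection{Some notation}
We write $m_p(f)=\int|v|^pf(dv)$, and $\cP_p(\rd)$ for the probability measures with
$m_p(f)<\infty$. For $f,g\in\cP_2(\rd)$,
\[
\cW_2^2(f,g)=\min_\pi\int|v-w|^2\pi(dv,dw),
\]
the minimum being over the transport plans $\pi$ with marginals $f$ and $g$. A mixture of plans is a
plan, so $\cW_2^2(\cdot,g)$ is convex. Bold letters denote tuples of velocities, $|\bv|$ is the
Euclidean norm of the whole tuple, and $\bv+a\be_i$ is $\bv$ with $v_i$ replaced by $v_i+a$.

\subsection{Weak solutions}
For $X\in\rd$, choose $I(X)$ and $J(X)$ of norm $|X|$, orthogonal to $X$ and to each other, and put
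\[
a(X,\theta,\varphi)=-\frac{1-\cos\theta}2X+\frac{\sin\theta}2\big(\cos\varphi\,I(X)+\sin\varphi\,J(X)\big).
\]
In spherical coordinates $(\theta,\varphi)$ for $\sigma$ around $X=v-v_*$, a collision reads
$v'=v+a$, $v'_*=v_*-a$. The \emph{jump measure} $n_X$ is the image of
$|X|^\gamma\beta(\theta)d\theta d\varphi$ on $(0,\pi/2)\times[0,2\pi)$ under $a(X,\cdot,\cdot)$. It does
not depend on the choice of $I(X),J(X)$, and $n_0=0$. Since $|a|=|X|\sin(\theta/2)$,
\begin{equation}\label{jump}
|a|\le|X|\quad n_X\text{-a.e.},\qquad\int|a|^p\,n_X(da)\le C|X|^{p+\gamma}\quad(p=1,2).
\end{equation}

\begin{defin}
A \emph{weak solution} of \eqref{be} is a curve $(f_t)_{t\ge0}\in C([0,\infty),\cP_2(\rd))$ with
constant momentum and energy such that, for every bounded Lipschitz $\phi:\rd\to\rr$ and $t\ge0$,
\begin{equation}\label{wbe}
\int\phi\,df_t=\int\phi\,df_0+\int_0^t\!\iiint[\phi(v+a)-\phi(v)]\,n_{v-v_*}(da)f_s(dv)f_s(dv_*)\,ds.
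\end{equation}
\end{defin}

This is the notion of solution used in \cite{FM,LXZ}. The following known result is quoted from
\cite[Theorem 1.1]{FM}, where it is collected from \cite{Bo,FMo,LM} among others.

\begin{theo}\label{wp}
Assume \eqref{cs}, \eqref{c4}, and \eqref{hs} or \eqref{hp}. Let $f_0\in\cP_2(\rd)$ satisfy
\begin{equation}\label{c5}
\int e^{|v|^{p_0}}f_0(dv)<\infty\quad\text{for some }p_0\in(\gamma,2).
\end{equation}
Then exactly one weak solution starting from $f_0$ satisfies
$\sup_{t\ge0}\int e^{|v|^q}f_t(dv)<\infty$ for all $q\in(0,p_0)$.
\end{theo}

\subsection{The particle system}
Kac's system \cite{Kac} is the Markov process $\bV_t=(V_t^1,\dots,V_t^N)$ in $(\rd)^N$ with initial law
$f_0^{\otimes N}$ and generator
\begin{equation}\label{gen}
\cL_N\phi(\bv)=\frac1{N-1}\sum_{i<j}\int\big[\phi(\bv+a\be_i-a\be_j)-\phi(\bv)\big]\,n_{v_i-v_j}(da),
\end{equation}
with $\cL_1=0$. It is the process considered in \cite{LXZ}, where the generator is written as a sum over
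ordered pairs with the factor $1/(2(N-1))$. Let $F_t$ be the law of $\bV_t$. We use only three basic
features of the process, and the proof applies to any process with initial law $f_0^{\otimes N}$ that
has them.
\begin{itemize}
\item[(K1)] \emph{Master equation:} $\int\phi\,dF_t=\int\phi\,dF_0+\int_0^t\!\int\cL_N\phi\,dF_s\,ds$ for
all bounded Lipschitz $\phi$.
\item[(K2)] \emph{Conservation of energy:} $|\bV_t|=|\bV_0|$ almost surely.
\item[(K3)] \emph{Exchangeability:} $F_t$ is invariant under permutations of the particles.
\end{itemize}
By (K2) and (K3), $\E|V_t^i|^2=m_2(f_0)$ for all $i$ and $t$.

\subsection{Main result}
Let $\mu_t^N=N^{-1}\sum_{i=1}^N\delta_{V_t^i}$ be the empirical measure of the system.

\begin{theo}\label{mr}
Assume \eqref{cs}, and \eqref{hs} or \eqref{hp}. Let $T\ge0$ and $q>\gamma$, and let $(f_t)$ be a weak
solution of \eqref{be} with
\begin{equation}\label{mom}
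\sup_{t\in[0,T]}\int e^{|v|^q}f_t(dv)<\infty.
\end{equation}
Then there is a constant $C$ such that, for all $N\ge1$,
\begin{equation}\label{rate}
\sup_{t\in[0,T]}\E\big[\cW_2^2(\mu_t^N,f_t)\big]\le CN^{-1/3}\exp\big(C(\log N)^{\gamma/q}\big).
\end{equation}
In particular, under the assumptions of Theorem \ref{wp}, for all $\e>0$, $T\ge0$ and $N\ge1$,
\begin{equation}\label{rate2}
\sup_{t\in[0,T]}\E\big[\cW_2^2(\mu_t^N,f_t)\big]\le C_{\e,T}N^{-1/3+\e}.
\end{equation}
\end{theo}

As $\e$ is arbitrary, \eqref{rate2} contains both parts of the main theorem
\cite[Theorem 1.3]{LXZ}, for hard potentials and for hard spheres. The additional hypotheses made there,
that $f_0$ is not a Dirac mass and that it has a density in the case of hard spheres, are not needed.

\subsection{Known results, approaches and comments}
The problem goes back to Kac \cite{Kac}. Sznitman \cite{Sz} proved propagation of chaos for hard spheres
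without a rate, and Graham and M\'el\'eard \cite{GM} obtained rates for bounded kernels. Mischler and
Mouhot \cite{MM} found estimates uniform in time for Maxwell molecules and hard spheres. For hard spheres,
Norris \cite{No} and Heydecker \cite{He1} proved polynomial rates in distances of $\cW_1$ type. For hard
potentials without cutoff, Heydecker \cite{He2} obtained a logarithmic rate under polynomial moment
assumptions. Soft potentials are treated in \cite{FM2,LXZ2}.

The works closest to this one use $\cW_2$ and couplings. Fournier and Mischler \cite{FM} coupled Nanbu's
system, in which a collision moves one particle, with independent Boltzmann processes, and obtained the
rate $N^{-1/2+\e}$ for hard potentials. To handle the simultaneous jumps of Kac's system, Cortez and
Fontbona \cite{CF1,CF2} introduced two successive couplings: first with $N$ dependent Boltzmann
processes, then of $k$ of those with independent ones. Liu, Xu and Zhang \cite{LXZ} proved \eqref{rate2}
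in this way. Their proof passes through a cutoff Boltzmann equation and its nonlinear processes, a
measurable selection of optimal plans, and a Povzner inequality for the moments of the particles. It
treats hard potentials and hard spheres separately.

The proof below needs none of these steps and constructs no auxiliary process. Let $u(t)$ be the optimal
cost per particle of transporting the law of $(V_t^1,\dots,V_t^k)$ to $f_t^{\otimes k}$. By Kantorovich
duality, $u'(t)$ is bounded by the infinitesimal effect of any coupling of the collisions at the single
time $t$. Collisions among the $k$ particles contribute about $k/N$. In all other collisions the partner
is drawn from the empirical measure of the remaining particles. By exchangeability, the squared distance
from that measure to $f_t$ is controlled by $u(t)$ itself, up to a sampling error $k^{-1/2}$. Hence, up to
logarithmic factors,
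\[
u'\lesssim u+k^{-1/2}+k/N,
\]
and we take $k\simeq N^{2/3}$. This observation removes the intermediate system of dependent processes.
The second simplification is Lemma \ref{one}, where the contribution of fast particles is isolated in an
antisymmetric function of the particle velocities alone. It has mean zero under any coupling, so
conservation of energy is the only moment information needed on the particles.

Several ingredients are borrowed. Blocks of $k$ particles and the balance between $k/N$ and $k^{-1/2}$ are
due to Cortez and Fontbona \cite{CF1,CF2}. The choice of collision partners through an optimal plan is used
in \cite{FM,CF1}, and the cancellation of an antisymmetric term by exchangeability in \cite{FM,LXZ}.
Lemma \ref{cpl} is a version of Tanaka's trick \cite{Ta} combined with the matching of angles of
\cite{FGue,FM}; we include a proof. The use of exponential moments in Gr\"onwall's lemma follows
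\cite{FMo,FM}. The formula for the derivative of a transport cost in terms of Kantorovich potentials was
studied by Alfonsi, Corbetta and Jourdain \cite{ACJ}. Lim and Teoh \cite{LT} use such derivatives to compare
$F_t$ with $f_t^{\otimes N}$ for systems in which each particle follows a mean-field generator.

Besides standard facts of analysis, the proof of \eqref{rate} quotes two results: Kantorovich duality, and
the rate of convergence of the empirical measure of independent samples \cite{FG}. We do not improve the
exponent $1/3$.

\subsection{Plan of the paper}
Section \ref{s2} contains two estimates on a single collision and a sampling lemma. In Section \ref{s3} we
define $u$ and compute its derivative. In Section \ref{s4} we bound this derivative and prove Theorem
\ref{mr}. From now on the hypotheses of Theorem \ref{mr} are in force. Constants $C$ depend only on $B$,
$q$, $T$ and the bound in \eqref{mom}.

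\section{Preliminaries}\label{s2}

We begin by coupling two jump measures.

\begin{lem}\label{cpl}
For all $X,Y\in\rd$ there is a measure $n_{X,Y}$ on $\rd\times\rd$, whose marginals agree with $n_X$ and
$n_Y$ on $\rd\setminus\{0\}$, such that
\[
\int|a-\ta|^p\,n_{X,Y}(da,d\ta)\le C(|X|\vee|Y|)^\gamma|X-Y|^p\qquad(p=1,2).
\]
\end{lem}

\begin{proof}
Put $x=|X|$ and $y=|Y|$. By symmetry we may assume $x\le y$. If $x=0$, take $\delta_0\otimes n_Y$ and use
\eqref{jump}. Assume now $x>0$.

\emph{Step 1: the deviation angle.} Let $H(\theta)=\int_\theta^{\pi/2}\beta(s)ds$. Define
$\tau=\tau(\theta)\in[0,\theta]$ by $x^\gamma H(\tau)=y^\gamma H(\theta)$, and put $\tau=0$ if this equation
has no solution. For $s\in(0,\pi/2)$, the set $\{\tau>s\}=\{H(\theta)<(x/y)^\gamma H(s)\}$ has mass
$x^\gamma H(s)$ under $y^\gamma\beta(\theta)d\theta$. So the image of $y^\gamma\beta(\theta)d\theta$ under
$\tau$ agrees with $x^\gamma\beta(s)ds$ on $(0,\pi/2)$. Under either \eqref{hs} or \eqref{hp} we have
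$\beta(\theta)\le C\beta(s)$ for $s\le\theta$. Therefore
\begin{equation}\label{ang}
(\theta-\tau)\beta(\theta)\le C\big(H(\tau)-H(\theta)\big)\le C\big((y/x)^\gamma-1\big)H(\theta)
\le C\,\frac{y-x}{x}\,H(\theta).
\end{equation}

\emph{Step 2: the direction.} Let $\eta$ be the angle between $X$ and $Y$. Let $Q$ be a rotation of angle
$\eta$, about an axis orthogonal to both vectors, such that $P=(x/y)Q$ sends $Y$ to $X$. As $P$ is a
similarity, $Pa(Y,s,\varphi)$ and $a(X,s,\varphi)$ have the same law for fixed $s$ and uniform $\varphi$. The
matrix $\mathrm{Id}-P$ is normal, with eigenvalues $1-x/y$ and $1-(x/y)e^{\pm i\eta}$, so its operator norm
is $|X-Y|/y$.

\emph{Step 3.} Let $n_{X,Y}$ be the image of $y^\gamma\beta(\theta)d\theta d\varphi$ under
\[
(\theta,\varphi)\mapsto(a,\ta)=\big(Pa(Y,\tau(\theta),\varphi),\;a(Y,\theta,\varphi)\big).
\]
Its marginals are the required ones by Steps 1 and 2. Since $a(Y,0,\varphi)=0$ and
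$|\partial_\theta a(Y,\theta,\varphi)|=y/2$, we get from \eqref{ang}
\[
|a-\ta|\le|a-P\ta|+|P\ta-\ta|\le\frac x2(\theta-\tau)+\frac\theta2|X-Y|\le C|X-Y|\,\omega(\theta),
\]
where $\omega(\theta)=\theta+H(\theta)/\beta(\theta)$. Now $\omega=\pi/2$ under \eqref{hs}, and
$\omega(\theta)\le C\theta$ under \eqref{hp}. In both cases
$\int_0^{\pi/2}\omega^p\beta\,d\theta<\infty$ for $p=1,2$.
\end{proof}

Let $\kappa=\pi\int_0^{\pi/2}(1-\cos\theta)\beta(\theta)d\theta$. Integrating first in $\varphi$ gives
$\int a\,n_X(da)=-\kappa|X|^\gamma X$ and $\int|a|^2n_X(da)=\kappa|X|^{2+\gamma}$. Hence
\[
S(v,v_*):=\int\big(|v+a|^2-|v|^2\big)\,n_{v-v_*}(da)=\kappa|v-v_*|^\gamma\big(|v_*|^2-|v|^2\big).
\]
This function is antisymmetric, and so is $S_M(v,v_*):=S(v,v_*)\ind_{\{|v|\vee|v_*|>2M\}}$. The next lemma
bounds the effect of coupled collisions on the squared distance,
\[
\Delta(v,v_*,w,w_*):=\int\big(|v+a-w-\ta|^2-|v-w|^2\big)\,n_{v-v_*,w-w_*}(da,d\ta).
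\]

\begin{lem}\label{one}
For all $M\ge1$ and all $v,v_*,w,w_*\in\rd$ with $|w|\le M$,
\begin{align*}
\Delta(v,v_*,w,w_*)\le{}&S_M(v,v_*)+CM^\gamma\big(|v-w|^2+|v_*-w_*|^2\big)\\
&+C\big(|v|+|v_*|+|w_*|\big)^3\ind_{\{|w_*|>M\}}.
\end{align*}
\end{lem}

\begin{proof}
Put $r=|v|\vee|v_*|$, $s=|w|\vee|w_*|$ and $d=|v-w|+|v_*-w_*|$.

Suppose first that $r\le2M$ and $s\le M$. The integrand in $\Delta$ equals
$2(v-w)\cdot(a-\ta)+|a-\ta|^2$, so Lemma \ref{cpl} gives $\Delta\le CM^\gamma d^2$. Here $S_M(v,v_*)=0$.

In the other cases we write the integrand as
\[
\big(|v+a|^2-|v|^2\big)+\big(|w+\ta|^2-|w|^2\big)-2a\cdot w-2(v+a)\cdot\ta.
\]
As $|v+a|\le3r$, \eqref{jump} yields
\begin{equation}\label{crude}
\Delta\le S(v,v_*)+C\big(s^{2+\gamma}+sr^{1+\gamma}+rs^{1+\gamma}\big).
\end{equation}
If $r>2M$ and $s\le M$, then $S(v,v_*)=S_M(v,v_*)$. Each of the three terms in the bracket is at most
$M^\gamma r^2$, because $\gamma\le1$, and $r\le s+d$ forces $r\le2d$. Finally, if $s>M$, then
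$s=|w_*|\ge1$, and \eqref{crude} gives $\Delta-S_M(v,v_*)\le C(r+s)^{2+\gamma}\le C(r+s)^3$.
\end{proof}

We close the section with the sampling lemma. By \cite[Theorem 1]{FG}, if $W^1,\dots,W^k$ are independent
with law $f\in\cP_5(\rd)$, then
\begin{equation}\label{fg}
\E\Big[\cW_2^2\Big(\frac1k\sum_{i=1}^k\delta_{W^i},f\Big)\Big]\le Cm_5(f)^{2/5}k^{-1/2}.
\end{equation}

\begin{lem}\label{samp}
Let $(V^1,\dots,V^N)$ be exchangeable and square integrable. Let $k\le N$, and let $(W^1,\dots,W^k)$ have
law $f^{\otimes k}$ on the same probability space, with $f\in\cP_5(\rd)$. For $A\subset\{1,\dots,N\}$ put
$\mu_A=|A|^{-1}\sum_{i\in A}\delta_{V^i}$. If $|A|\ge k$, then
\[
\E\big[\cW_2^2(\mu_A,f)\big]\le\frac2k\sum_{i=1}^k\E|V^i-W^i|^2+Cm_5(f)^{2/5}k^{-1/2}.
\]
\end{lem}

\begin{proof}
The measure $\mu_A$ is the average of the $\mu_{A'}$ over the subsets $A'\subset A$ with $k$ elements. By
convexity and exchangeability, it is enough to treat $A=\{1,\dots,k\}$. In that case, apply the triangle
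inequality through $k^{-1}\sum_i\delta_{W^i}$, match $V^i$ with $W^i$, and use \eqref{fg}.
\end{proof}

\section{The coupling}\label{s3}

Fix $N\ge8$ and set
\begin{equation}\label{par}
k=\lfloor N^{2/3}\rfloor,\qquad M=(10\log N)^{1/q},\qquad R=4NM^2.
\end{equation}
Then $k\le N-k$, $1\le M\le C\sqrt N$ and $e^{-M^q}=N^{-10}$.

\subsection{The two evolutions}
For a Lipschitz function $\chi$ of at least $k$ velocities and $i\le k$, let
\[
\cA_i\chi(\bw,w_*)=\int\big[\chi(\bw+a\be_i)-\chi(\bw)\big]\,n_{w_i-w_*}(da).
\]
For a Lipschitz function $\psi$ on $(\rd)^k$, let
$\cK_t\psi(\bw)=\sum_{i=1}^k\int\cA_i\psi(\bw,w_*)f_t(dw_*)$. If $\phi:(\rd)^N\to\rr$ and
$\psi:(\rd)^k\to\rr$ are $L$-Lipschitz, then \eqref{jump} gives
\begin{equation}\label{grow}
|\cL_N\phi(\bv)|+|\cK_t\psi(\bw)|\le CLN\big(1+|\bv|^2+|\bw|^2\big).
\end{equation}

\begin{lem}\label{c1}
If $\phi$ and $\psi$ are bounded and Lipschitz, the function
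$g_{\phi,\psi}(t)=\int\phi\,dF_t+\int\psi\,df_t^{\otimes k}$ is $C^1$ on $[0,T]$, with
\[
g_{\phi,\psi}'(t)=\int\cL_N\phi\,dF_t+\int\cK_t\psi\,df_t^{\otimes k}.
\]
\end{lem}

\begin{proof}
For fixed $\theta$, the point $a(X,\theta,\varphi)$ runs uniformly over a circle that depends continuously on
$X$. By dominated convergence in $\theta$, the functions $\cL_N\phi$ and $\cA_i\psi$ are continuous, and by
\eqref{jump} they grow at most quadratically. The curves $F_t$ and $f_t$ are weakly continuous by (K1) and
\eqref{wbe}. Their moments of every order are bounded on $[0,T]$, for fixed $N$, by (K2) and \eqref{mom}. So
the integrals of these functions against $F_t$, or against products of the $f_t$, are continuous in the time
variables. With (K1), this settles the term $\int\phi\,dF_t$. For the other term, change one factor at a time
and apply \eqref{wbe} in the corresponding variable: for $s<t$,
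\[
\int\psi\,df_t^{\otimes k}-\int\psi\,df_s^{\otimes k}
=\sum_{i=1}^k\int_s^t\!\int\cA_i\psi\;
d\big(f_t^{\otimes(i-1)}\otimes f_r\otimes f_s^{\otimes(k-i)}\otimes f_r\big)\,dr.
\]
Divide by $t-s$ and let $s$ and $t$ tend to a common limit.
\end{proof}

\subsection{The transport cost}
For $\bv\in(\rd)^N$ and $\bw\in(\rd)^k$ put
\[
c(\bv,\bw)=\frac1k\sum_{i=1}^k|v_i-w_i|^2,
\]
and for $t\in[0,T]$ define
\[
u(t)=\inf\big\{\E[c(\bV,\bW)\wedge R]:\ \bV\sim F_t,\ \bW\sim f_t^{\otimes k}\big\}.
\]
Note that $u(0)=0$. The truncation at $R$ makes the Kantorovich potentials bounded and Lipschitz, hence
admissible in Lemma \ref{c1}.

\begin{prop}\label{dual}
The function $u$ is Lipschitz on $[0,T]$. For each $t\in[0,T]$ there are $\bV\sim F_t$ and
$\bW\sim f_t^{\otimes k}$ with $u(t)=\E[c(\bV,\bW)\wedge R]$, and bounded $2\sqrt R$-Lipschitz functions
$\phi$, $\psi$, with $\phi$ depending only on $v_1,\dots,v_k$, such that the following hold.

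(i) Almost surely on $\{c(\bV,\bW)\le R\}$, for all $\bv$ and $\bw$,
\begin{equation}\label{max}
\phi(\bv)-\phi(\bV)+\psi(\bw)-\psi(\bW)\le c(\bv,\bw)-c(\bV,\bW).
\end{equation}

(ii) If $t\in(0,T)$ and $u$ is differentiable at $t$, then
$u'(t)=\E[\cL_N\phi(\bV)+\cK_t\psi(\bW)]$.
\end{prop}

\begin{proof}
We use Kantorovich duality for the bounded continuous cost $c\wedge R$, see \cite[Theorem 5.10(iii)]{Vot}. It
states that the infimum defining $u(t)$ is attained, and equals the maximum of $g_{\phi,\psi}(t)$ over the
integrable pairs with $\phi(\bv)+\psi(\bw)\le c(\bv,\bw)\wedge R$ for all $\bv,\bw$. Moreover the maximum is
attained by a pair satisfying
\[
\phi(\bv)=\inf_\bw\big\{c(\bv,\bw)\wedge R-\psi(\bw)\big\},\qquad
\psi(\bw)=\inf_\bv\big\{c(\bv,\bw)\wedge R-\phi(\bv)\big\}.
\]
The cost $c\wedge R$ takes values in $[0,R]$, is $2\sqrt R$-Lipschitz in each of $\bv$ and $\bw$, and does not
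involve $v_{k+1},\dots,v_N$. So this pair has the stated regularity. By equality of the two optimal values,
$\phi(\bV)+\psi(\bW)=c(\bV,\bW)\wedge R$ almost surely. Subtracting this from
$\phi(\bv)+\psi(\bw)\le c(\bv,\bw)$ gives (i).

We have shown that $u$ is the maximum of the functions $g_{\phi,\psi}$ over all bounded $2\sqrt R$-Lipschitz
pairs satisfying the constraint, a family that does not depend on $t$. By Lemma \ref{c1} and \eqref{grow},
these functions are uniformly Lipschitz in time, so $u$ is Lipschitz. For a pair that is optimal at time $t$,
the function $u-g_{\phi,\psi}$ is nonnegative and vanishes at $t$. Hence $u'(t)=g_{\phi,\psi}'(t)$ in the
situation of (ii).
\end{proof}

\section{Convergence of the particle system}\label{s4}

\subsection{Estimate of the Wasserstein distance}
We keep the parameters \eqref{par}.

\begin{prop}\label{key}
(i) For all $t\in[0,T]$, $\E[\cW_2^2(\mu_t^N,f_t)]\le2u(t)+CN^{-1/3}$.

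(ii) For almost all $t\in[0,T]$, $u'(t)\le CM^\gamma u(t)+CMN^{-1/3}$.
\end{prop}

\begin{proof}
Fix $t$, take $\bV,\bW,\phi,\psi$ from Proposition \ref{dual}, and put
$D=\cL_N\phi(\bV)+\cK_t\psi(\bW)$.

\emph{Step 1: a negligible event.} Let
\[
\Omega=\big\{|\bV|\le\sqrt NM\big\}\cap\big\{|W^i|\le M\text{ for all }i\le k\big\}.
\]
On $\Omega$ we have $c(\bV,\bW)\le R$, so \eqref{max} holds. By (K2), $|\bV|$ has the law of $|\bV_0|$, and
$|\bV_0|\le\sqrt NM$ as soon as all $|V_0^i|\le M$. Thus \eqref{mom} gives
$\PP(\Omega^c)\le CNe^{-M^q}=CN^{-9}$. It also shows that $\rho=1+|\bV|+|\bW|$ satisfies
$\E\rho^6\le CN^3$. By the Cauchy--Schwarz inequality,
\[
\E\big[N^2\rho^3\ind_{\Omega^c}\big]\le C/N.
\]
Each of $c(\bV,\bW)$, $|D|$ and $|S_M(V^i,V^j)|$ is at most $CN^2\rho^3$; for $D$, use \eqref{grow} and
$\sqrt R\le CN$. Moreover $\E S_M(V^i,V^j)=0$ by (K3) and antisymmetry. Consequently
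\begin{equation}\label{bad}
\begin{gathered}
\E\,c(\bV,\bW)\le u(t)+C/N,\qquad\E D\le\E[D\ind_\Omega]+C/N,\\
\E\big[S_M(V^i,V^j)\ind_\Omega\big]\le C/N.
\end{gathered}
\end{equation}
By Lemma \ref{samp} and the first of these bounds,
\begin{equation}\label{sub}
\E\big[\cW_2^2(\mu_A,f_t)\big]\le2u(t)+CN^{-1/3}\qquad\text{whenever }|A|\ge k.
\end{equation}
The choice $A=\{1,\dots,N\}$ proves (i).

\emph{Step 2: splitting the collisions.} For $i\le k$, consider the probability measure
\[
\lambda_i=\frac1{N-1}\Big(\sum_{j>k}\delta_{V^j}+(k-1)\delta_{V^i}\Big).
\]
The atom at $V^i$ only normalizes the mass: it produces no jump, since $n_0=0$. As $\phi$ depends only on the
first $k$ velocities, \eqref{gen} gives $D=D_0+\sum_{i=1}^kD_i$, where
\begin{align*}
D_0&=\frac1{N-1}\sum_{i<j\le k}\int\big[\phi(\bV+a\be_i-a\be_j)-\phi(\bV)\big]\,n_{V^i-V^j}(da),\\
D_i&=\int\cA_i\phi(\bV,v_*)\lambda_i(dv_*)+\int\cA_i\psi(\bW,w_*)f_t(dw_*).
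\end{align*}

\emph{Step 3: collisions inside the block.} Apply \eqref{max} with $\bw=\bW$. Since a collision preserves
$|V^i|^2+|V^j|^2$, on $\Omega$ the integrand in $D_0$ is at most $-2a\cdot(W^i-W^j)/k\le4M|a|/k$. By
\eqref{jump},
\begin{equation}\label{D0}
\E[D_0\ind_\Omega]\le\frac{CM}{kN}\sum_{i<j\le k}\E|V^i-V^j|^{1+\gamma}\le\frac{CMk}N\le CMN^{-1/3}.
\end{equation}

\emph{Step 4: the other collisions.} Fix $i\le k$ and an outcome in $\Omega$ for which \eqref{max} holds. Take
$\bv=\bV+a\be_i$ and $\bw=\bW+\ta\be_i$ in \eqref{max}, and integrate against
$n_{V^i-v_*,W^i-w_*}(da,d\ta)$. This gives, for all $v_*,w_*\in\rd$,
\[
\cA_i\phi(\bV,v_*)+\cA_i\psi(\bW,w_*)\le\frac1k\Delta(V^i,v_*,W^i,w_*).
\]
Bound the right side by Lemma \ref{one}, and then integrate in $(v_*,w_*)$ against an optimal plan between
$\lambda_i$ and $f_t$. Under this plan $|V^i|+|v_*|\le2\sqrt NM$, so the last term of Lemma \ref{one}
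contributes at most
\[
CN^{3/2}\int_{|w_*|>M}|w_*|^3f_t(dw_*)\le CN^{3/2}e^{-M^q/2}\le C/N.
\]
We obtain, almost surely on $\Omega$,
\begin{equation}\label{Di}
kD_i\le\frac1{N-1}\sum_{j>k}S_M(V^i,V^j)+CM^\gamma\big(|V^i-W^i|^2+\cW_2^2(\lambda_i,f_t)\big)+\frac CN.
\end{equation}
The plan no longer appears in \eqref{Di}, so it need not be chosen measurably.

\emph{Step 5: conclusion.} By convexity, and by \eqref{sub} with $A=\{k+1,\dots,N\}$,
\[
\E\big[\cW_2^2(\lambda_i,f_t)\big]\le\E\big[\cW_2^2(\mu_A,f_t)\big]
+\frac{k-1}{N-1}\E\big[\cW_2^2(\delta_{V^i},f_t)\big]\le2u(t)+CN^{-1/3}.
\]
Multiply \eqref{Di} by $\ind_\Omega/k$, sum over $i\le k$ and take expectations. With \eqref{bad}, this gives
\[
\sum_{i=1}^k\E[D_i\ind_\Omega]\le CM^\gamma\big(u(t)+N^{-1/3}\big).
\]
Together with \eqref{D0} and \eqref{bad}, it follows that $\E D\le CM^\gamma u(t)+CMN^{-1/3}$. Since
$u'(t)=\E D$ for almost all $t$ by Proposition \ref{dual}, (ii) is proved.
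\end{proof}

\subsection{Proof of Theorem \ref{mr}}
For every $N$ we have $\E[\cW_2^2(\mu_t^N,f_t)]\le4m_2(f_0)$, so we may assume $N\ge8$. The function $u$ is
Lipschitz and $u(0)=0$. Proposition \ref{key}(ii) and Gr\"onwall's lemma therefore give
\[
\sup_{[0,T]}u\le CTMN^{-1/3}e^{CTM^\gamma}\le CN^{-1/3}\exp\big(C(\log N)^{\gamma/q}\big).
\]
By Proposition \ref{key}(i), this proves \eqref{rate}. Under the assumptions of Theorem \ref{wp}, condition
\eqref{mom} holds for any $q\in(\gamma,p_0)$. Since $\gamma/q<1$, the exponential factor is at most
$C_{\e,T}N^\e$, and \eqref{rate2} follows. \qed

\end{document}
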